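# Tight Exponents for Additive Fault Tolerant BFS Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Given an undirected unweighted graph and a source $s$, we want a sparse subgraph that preserves all distances from $s$, up to an additive error $\beta$, after any one edge or vertex fails. For an edge fault, Parter and Peleg (SODA 2014) showed that $O(n^{4/3})$ edges suffice when $\beta=4$. Their lower bound has an exponent that tends to $1$ as $\beta$ grows. We show that the true limit is $5/4$. For every $\varepsilon>0$, constant error is possible with $O(n^{5/4+\varepsilon})$ edges, while $n^{5/4-\varepsilon}$ edges can force polynomial error. For $\sigma$ sources the threshold is $\min\{\sigma^{1/4}n^{5/4},n^{4/3}\}$. The upper bound adapts the way Gupta and Singh count replacement paths by their lengths.

With two faults the threshold rises to $n^{4/3}$, even for one source, so a sparser subgraph must let the error grow with the distance. We show that every such spanner of size $O(n^p)$, $p>1$, can be made to tolerate a fixed number of vertex faults with a constant factor loss in size and error. This gives fault tolerant versions of the sublinear additive spanners of Tan and Zhang.

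## 1 Introduction

A network operator who broadcasts from one node needs only the links of a BFS tree. If links or nodes can fail, backup links must be kept as well. Keeping all distances exact is expensive, so it is natural to ask how much is saved by allowing a few extra hops.

Formally, let $G=(V,E)$ be an undirected unweighted graph with $n$ vertices, and let $S$ be a set of $\sigma$ sources. A subgraph $H$ is a *$(\beta,f)$-structure* if
$$d_{H-F}(s,t)\le d_{G-F}(s,t)+\beta$$
for all $s\in S$, $t\in V$ and fault sets $F$ with $|F|\le f$. The faults are either edges, or vertices other than $s$ and $t$.

For one source and one fault, exact distances need $\Theta(n^{3/2})$ edges [PP13]. Parter and Peleg [PP14] introduced the additive problem. For an edge fault, they built a $(4,1)$-structure with $O(n^{4/3})$ edges. They also proved a lower bound of $\Omega(n^{5/4})$ for $\beta\le3$, and of $\Omega(n^{1+\epsilon(\beta)})$ for larger $\beta$, where $\epsilon(\beta)\to0$. To our knowledge, no constant error was known to give an exponent below $4/3$, and no exponent above $1$ was ruled out for all constant errors. We close this gap.

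**Theorem 1.** *Let $\sigma\le n^{1/3}$ and let $k\ge1$ be an integer. Every graph has a $(6k+6,1)$-structure, for both edge and vertex faults, with $O(k\,\sigma^{1/4}n^{5/4+1/k}\log^{3/2}n)$ edges.*

In particular, one source needs only $\tilde O(n^{5/4})$ edges for error $O(\log n)$. To state the lower bound, put
$$B(n,\sigma,f)=\begin{cases}\min\{\sigma^{1/4}n^{5/4},\,n^{4/3}\}& \text{if } f=1,\\ n^{4/3}& \text{if } f\ge2.\end{cases}$$

**Theorem 2.** *For every $\varepsilon>0$ there is a $\delta>0$ with the following property. For all large $n$, all $1\le\sigma\le n$ and all $f\ge1$, there is a graph in which every $(n^\delta,f)$-structure has at least $n^{-\varepsilon}B(n,\sigma,f)$ edges. This holds for edge faults and for vertex faults.*

To go below these sizes, the error must depend on the distance. Let $\alpha:\mathbb N\to\mathbb N$ be nondecreasing. Call $H$ an *$f$-tolerant spanner with error $\alpha$* if, for every set $F$ of at most $f$ vertices, any two vertices at distance $d$ in $G-F$ are at distance at most $d+\alpha(d)$ in $H-F$.

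**Theorem 3.** *Fix $f\ge1$ and $p>1$. If every graph has a $0$-tolerant spanner with error $\alpha$ and $O(n^p)$ edges, then every graph has an $f$-tolerant spanner with error $O_{f,p}(\alpha+1)$ and $O_{f,p}(n^p)$ edges.*

**Corollary 4.** *Fix $f\ge1$.*

1. *If $\beta\to\infty$ and $\beta=n^{o(1)}$, then the worst case size of a sparsest $(\beta,f)$-structure is $B(n,\sigma,f)\,n^{\pm o(1)}$, for edge faults and for vertex faults.*
2. *For every fixed integer $j\ge2$ and $\varepsilon>0$, every graph has an $f$-tolerant spanner with error $O(d^{1-1/j})$ and $O(n^{1+1/(2^{j+1}-1)+\varepsilon})$ edges.*

Parter, Popova and Tzalik [PPT26] asked for fault tolerant analogues of the spanners of Tan and Zhang [TZ23]. Part 2 provides them for fixed $f$. Up to $\varepsilon$, its exponent is optimal even without faults [ABP17].

Two things remain open. We do not determine the exponent for an individual constant such as $\beta=2$. Also, the constants in Theorem 3 are not polynomial in $f$: for fixed $p$, the error grows by a factor $2^{O(f^2)}$.

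### 1.1 Related Work

Exact structures have size $\Theta(\sigma^{1/2}n^{3/2})$ for one fault [PP13] and $\Theta(\sigma^{1/3}n^{5/3})$ for two [Par15, GK17]. Bodwin et al. [BGPV17] gave subquadratic bounds for every fixed $f$. Gupta and Singh [GS18] designed an exact oracle for one edge fault with size $\tilde O(\sigma^{1/2}n^{3/2})$ and query time $\tilde O(1)$.

For additive error and one vertex fault, Parter [Par14a] obtained error $8$ with $\tilde O(n^{4/3})$ edges for up to $n^{1/3}$ sources, and error $6$ with $\tilde O(n^{3/2})$ edges for all pairs. See also [BGG+15]. For edge faults, Braunschvig, Chechik and Peleg [BCP12] gave a general conversion of additive spanners into fault tolerant ones. The conversion for vertex faults in [BCPS15] samples subgraphs and loses a multiplicative term in the stretch. Its size overhead was reduced in [PPT26] for several spanners of larger multiplicative stretch.

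Without faults, error $6$ is possible for all pairs with $O(n^{4/3})$ edges [BKMP10]. Abboud and Bodwin [AB17] proved that no constant error gives a smaller exponent. Additive spanners for a source set were studied in [CGK13, Par14b].

### 1.2 Comparison with Previous Technique

The constructions in [PP14, Par14a] apply path buying directly to replacement paths. We first reduce the number of paths that matter.

The idea for this comes from Gupta and Singh [GS18]. They fix a target and divide the faults into near and far ones. For far faults they prefer the path that leaves the original route earliest. This path also avoids all later far faults, so distinct preferred paths have distinct lengths, and a bound on the excess length bounds their number.

We apply this count to short *tails* of replacement paths. It leaves $O(\sqrt{n\sigma})$ paths per target, as if there were that many sources and no fault. A sampling version of the sourcewise spanners of [CGK13, Par14b], in the style of [Woo10], then costs about the square root of this number per vertex. The use of a heavy child to handle a failed vertex follows Baswana and Khanna [BK13].

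The lower bound combines two known gadgets: the graph of [AB17] and the selector trees of [PP13, Par15]. The point is that the former has few entry vertices, so many copies can share one selector. We include full proofs because we need the exact parameters.

Theorem 3 rests on a decomposition of replacement paths in the spirit of the restoration lemma for edge faults [ABK+02]. It uses the bunches of Thorup and Zwick [TZ05] and heavy children [ST83]. As in [GS18], two routes that meet are spliced into a bypass, and comparison with the bypass bounds an excess length.

## 2 Preliminaries

We use the following notation.

- $d_J(x,y)$ is the distance in a graph $J$, and $d=d_G$.
- $|P|$ is the number of edges of a path $P$, and $P[x,y]$ is its subpath between $x$ and $y$.
- In a rooted tree with some vertices *marked*, each inner vertex has one fixed *heavy child*: a child whose subtree has the most marked vertices.
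- A *light ancestor* of $x$ is a marked proper ancestor $v$ such that $x$ is not in the subtree of the heavy child of $v$.

If $M$ vertices are marked, then $x$ has at most $\log_2(M+1)$ light ancestors. Indeed, if the subtree of one has $m\ge 1$ marked vertices, the subtree of the next one above has at least $2m+1$.

**Fact 5.** *Every $n$-vertex graph has each of the following subgraphs.*

1. [BP19] *For fixed $f$ and $j$, a subgraph $H$ with $O(n^{1+1/j})$ edges such that $d_{H-F}\le(2j-1)\,d_{G-F}$ whenever $F$ is a set of at most $f$ vertices or a set of at most $f$ edges.*
2. [BKMP10] *A $0$-tolerant spanner with error $6$ and $O(n^{4/3})$ edges.*
3. [BCP12] *An $(O(f),f)$-structure for $S=V$ and edge faults, with $O(fn^{4/3})$ edges.*
4. [TZ23] *For fixed $j\ge2$ and $\varepsilon>0$, a $0$-tolerant spanner with error $O(d^{1-1/j})$ and $O(n^{1+1/(2^{j+1}-1)+\varepsilon})$ edges.*

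## 3 Our Approach

We begin with the tool that saves edges. It says that $N$ paths per target can be simulated with about $\sqrt N$ edges per vertex.

**Lemma 6.** *Let $k,N\ge1$. Suppose each vertex $t$ is given a set $\mathcal R(t)$ of at most $N$ paths ending at $t$. Then there is a subgraph $H$ with $O(k\sqrt N\,n^{1+1/k}\log n)$ edges that has the following property.*

*Let $G'$ be $G$, or $G$ with one edge or vertex removed. Let $C$ be the component of a vertex $s$ in $G'$, and let $s\in W\subseteq C$. Assume that for each $t\in C\setminus W$, some path in $\mathcal R(t)$ starts in $W$ and is a suffix of a shortest $s$–$t$ path of $G'$. Then for each $t\in C$ there is a $w\in W$ with*
$$d_{G'}(s,w)+d_{H\cap G'}(w,t)\le d_{G'}(s,t)+2k .$$

*Proof.* Assume $N\le n^2$, as otherwise $H=G$ works. Put $D=\lceil\sqrt N\rceil+1$ and $g=\lceil n^{1/k}\rceil$. A vertex is *high* if its degree in $G$ is at least $D$.

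For $0\le j<k$, form $R_j$ by sampling each vertex independently with probability $\min\{1,c\ln n/(Dg^j)\}$, where $c$ is a large constant. For a path $Q$, let $Q^{(j)}$ be its shortest suffix with $g^j$ high vertices, or $Q$ itself if it has fewer. The subgraph $H$ consists of:

1. all edges with an endpoint that is not high;
2. for every vertex and every $j$, the edges to two of its neighbours in $R_j$, or to all of them if there are fewer than two;
3. the path $Q^{(j+1)}$, for every $j$, $t\in R_j$ and $Q\in\mathcal R(t)$.

The first two items give $O(nD+kn)$ edges. A path in the third item adds at most $g^{j+1}$ further edges. So each $j$ adds $O(n\sqrt N\,g\log n)$ edges in expectation.

Let $Y$ be a shortest path of $G'$ with $g^j$ high vertices, where $j<k$. Each high vertex has degree at least $D-1$ in $G'$, and no vertex is adjacent in $G'$ to more than three vertices of $Y$. So $Y$ has at least $Dg^j/6$ neighbours in $G'$. With probability at least $1-n^{-c/6}$, some $y\in Y$ therefore has a $G'$-neighbour in $R_j$. One fault destroys at most one edge at the surviving vertex $y$, so by item 2, $y$ has such a neighbour in $H\cap G'$ too.

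Take a union bound over all $G'$ and all $Y$ that are single vertices or suffixes of given paths. There are polynomially many cases. Together with Markov's inequality, this lets us fix samples for which all these events and the size bound hold.

Suppose $y$ lies on a shortest $s$–$t$ path of $G'$ whose part from $y$ to $t$ is in $H$. If $t'$ is a neighbour of $y$ in $H\cap G'$, then
$$d_{G'}(s,t')+d_{H\cap G'}(t',t)\le d_{G'}(s,t)+2 .$$
Call the replacement of the target $t$ by $t'$ a *hop*. It suffices to reach $W$ with at most $k$ hops.

Take any shortest $s$–$t$ path of $G'$. If it has no high vertex, it lies in $H$, and $w=s$ works. Otherwise, hop from its last high vertex to $R_0$.

Now let the current target $t$ be in $R_j$. If $t\in W$, stop. Otherwise take the path $Q\in\mathcal R(t)$ given by the assumption. If $Q^{(j+1)}=Q$, follow $Q$ back to $W$ at no extra cost. If not, $Q^{(j+1)}$ is a proper suffix with $g^{j+1}$ high vertices. Then $g^{j+1}<n$, so $j+1<k$, and we can hop to $R_{j+1}$. Each of the $k$ levels is entered at most once. ∎

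From here to the end of Section 6, assume $\sigma\le n^{1/3}$ and put $L=\lceil\sqrt{n/\sigma}\rceil$. Our goal is to apply Lemma 6 with $N=O(\sigma L)$.

For each source $s$, fix a BFS tree $T_s$ with all vertices marked. Let $\phi$ be a failed edge, or a failed vertex other than $s$.

**Definition 7 (Core and side vertices).** Suppose $\phi$ is the edge of $T_s$ from a vertex $v$ to its child $c$, or $\phi$ is an inner vertex $v$ of $T_s$ with heavy child $c$. Then the *core* of $\phi$ is the subtree of $c$, and we write $v_\phi=v$. Any other fault has an empty core. If $\phi$ is a vertex, the *side vertices* are those that have $\phi$ as a light ancestor.

A surviving vertex of $T_s$ that is neither a core vertex nor a side vertex keeps its tree path from $s$. Fix a BFS tree $T_{s,\phi}$ of $G-\phi$ that contains all these paths. Let $P(s,t,\phi)$ be its path from $s$ to $t$. We only consider targets that are reachable from $s$ in $G-\phi$.

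### 3.1 Handling Paths that Avoid the Core

Let $H_0$ consist of:

- all the trees $T_s$;
- for all $s$ and $\phi$, the parent edge in $T_{s,\phi}$ of each side vertex;
- the subgraph of Fact 5(1) for $f=1$ and stretch $7$.

By the bound on light ancestors, $H_0$ has $O(\sigma n\log n+n^{5/4})$ edges.

**Lemma 8.** *If $P(s,t,\phi)$ has no core vertex, then it lies in $H_0$.*

*Proof.* Each of its vertices other than $s$ is a side vertex or keeps its parent from $T_s$. In both cases its parent edge is in $H_0$. ∎

### 3.2 Handling Targets in the Core

Let $t$ be in the core and let $P=P(s,t,\phi)$. Let $a_\phi$ be the first core vertex on $P$, and let $b_\phi$ be the vertex before it. The *tail* of $P$ is $Q_\phi=P[b_\phi,t]$. By Lemma 8, the part $P[s,b_\phi]$ lies in $H_0$. There are three cases.

1. (Near case) $d(a_\phi,t)<L$ and $d(v_\phi,t)\le L$.
2. (Far case) $d(a_\phi,t)<L$ and $d(v_\phi,t)>L$.
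3. (Long case) $d(a_\phi,t)\ge L$.

Since $t$ is in the core, $\phi$ lies on the $s$–$t$ path of $T_s$. So a pair $s,t$ has at most $2L$ near faults, and we can list all their replacement paths. The other two cases may involve $\Omega(n)$ faults. Section 4 treats the far case and Section 5 the long case.

## 4 The Replacement Path Has a Short Tail

In the far case, the tails can be counted by length.

**Lemma 9.** *For each $s\in S$ and $t\in V$ there is a set of at most $2L+1$ paths with the following property. For every far fault $\psi$, one of these paths is a suffix of a shortest $s$–$t$ path of $G-\psi$, and starts at a vertex $b$ with $d_{H_0-\psi}(s,b)=d_{G-\psi}(s,b)$.*

*Proof.* Let $\phi$ be a far fault. A shortest $a_\phi$–$t$ path of $G$ stays within distance $L$ of $t$. So it misses $v_\phi$ and avoids $\phi$. Hence $|Q_\phi|=1+d(a_\phi,t)\le L$. For the same reason, $Q_\phi$ avoids *every* far fault of the pair $s,t$.

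Define $\lambda(\phi)=d(s,b_\phi)+|Q_\phi|$, where the distance is taken in $G$. Since $d(s,b_\phi)\le d(s,t)+L$, we have
$$d(s,t)\le\lambda(\phi)\le d(s,t)+2L\qquad\text{and}\qquad\lambda(\phi)\le d_{G-\phi}(s,t).$$
Order the far faults as they occur on the tree path from $s$ to $t$, viewed as an alternating sequence of vertices and edges. For each value of $\lambda$, keep the tail of the first fault with that value. This keeps at most $2L+1$ paths.

Let $\psi$ be a far fault, and let $\phi$ be the first far fault with $\lambda(\phi)=\lambda(\psi)$. If $\psi=\phi$, then $Q_\phi$ works by Lemma 8.

Otherwise $\psi$ comes after $\phi$. So $\psi$ is a vertex in the core of $\phi$, or an edge with an endpoint in that core. The core is a subtree that does not contain $b_\phi$, so the tree path from $s$ to $b_\phi$ misses it and avoids $\psi$. This tree path followed by $Q_\phi$ is an $s$–$t$ walk in $G-\psi$ of length
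$$\lambda(\phi)=\lambda(\psi)\le d_{G-\psi}(s,t).$$
It is therefore a shortest path. Its part up to $b_\phi$ lies in $T_s\subseteq H_0$. ∎

## 5 The Replacement Path Has a Long Tail

The long case needs no further preparation for faults.

**Lemma 10.** *There is a subgraph $H_1$ with $O(k\,\sigma^{1/4}n^{5/4+1/k}\log^{3/2}n)$ edges such that, in the long case,*
$$d_{(H_0\cup H_1)-\phi}(s,t)\le d_{G-\phi}(s,t)+4k+6 .$$

*Proof.* Fix one shortest path of $G$ for each connected pair at distance at least $L$. Random sampling gives a set $\mathcal T$ of $O((n/L)\log n)=O(\sqrt{n\sigma}\log n)$ terminals that meets all these paths.

Let $\mathcal R(x)$ contain one shortest path to $x$ from each terminal in its component. Let $H_1$ be the subgraph given by Lemma 6; it has the stated size. Apply its property with $G'=G$, a terminal $z$ as the source, and $W=\{z\}$. This gives $d_{H_1}(z,x)\le d(z,x)+2k$ for all $z\in\mathcal T$ and $x\in V$.

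Write $a=a_\phi$. Some shortest $a$–$t$ path contains a terminal, so $H_1$ has an $a$–$t$ path $Y$ with $|Y|\le d(a,t)+4k$.

If $Y$ uses $\phi$, then it visits $v_\phi$, so $|Y|\ge d(a,v_\phi)+d(v_\phi,t)$. But $a$ and $t$ lie in the subtree of one child of $v_\phi$ in the BFS tree $T_s$. The tree path between them is then shorter than $Y$. It stays in the core and so avoids $\phi$.

In both cases, $(H_0\cup H_1)-\phi$ has an $a$–$t$ path of length at most $d(a,t)+4k\le|P[a,t]|+4k$. The part $P[s,b_\phi]$ lies in $H_0$. The edge $b_\phi a$ can be replaced in $H_0-\phi$ by a path of length at most $7$. Adding the three parts proves the lemma. ∎

## 6 Building the Structure

For each target $t$, form a new set $\mathcal R(t)$. For every source $s$, put into it:

1. $P(s,t,\phi)$ for each $\phi$ that makes $t$ a side vertex (at most $\log_2(n+1)$ paths);
2. $P(s,t,\phi)$ for each near fault $\phi$ (at most $2L$ paths);
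3. the paths of Lemma 9 (at most $2L+1$ paths).

Thus $|\mathcal R(t)|=O(\sigma L)=O(\sqrt{n\sigma})$. Let $H_2$ be the subgraph that Lemma 6 gives for these sets, and put $H=H_0\cup H_1\cup H_2$. Since $\sigma\le n^{1/3}$, we have $\sigma n\le\sigma^{1/4}n^{5/4}$. So $H$ has the size claimed in Theorem 1.

Fix $s$ and $\phi$. Let $W$ be the set of vertices $w$, reachable from $s$ in $G-\phi$, with
$$d_{(H_0\cup H_1)-\phi}(s,w)\le d_{G-\phi}(s,w)+4k+6 .$$
This set contains every vertex that keeps its tree path, including $s$. By Lemma 10, it also contains every core vertex in the long case.

So a reachable vertex $t\notin W$ is a side vertex, or a core vertex in the near or far case. In the first two situations, $\mathcal R(t)$ contains a whole shortest path from $s$. In the third, Lemma 9 gives a suffix that starts in $W$.

Lemma 6 now applies with $G'=G-\phi$, and it adds at most $2k$ to the error. The total error is at most $6k+6$, which proves Theorem 1.

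## 7 A Matching Lower Bound

Fix an integer $r\ge9$. For an integer $\ell\ge2$, put $q=\ell^r$ and $N=q^{2r}$. Constants in this section may depend on $r$.

### 7.1 A Hard Graph with Few Inputs

The following graph is a version of the construction in [AB17].

**Lemma 11.** *There is a graph $J$ with $O(N^{3/2+2/r})$ vertices, placed at heights $0,\dots,\Lambda$, such that:*

1. *Every edge joins consecutive heights. There are $N$ vertices at height $0$, called inputs. Every edge at an input starts an ascending path of length $\ell$ whose inner vertices have degree two.*
2. *There are $\Omega(N^{2-2/r})$ ascending paths of length $\Lambda$, called routes. Each route owns some of its edges, and no edge has two owners.*
3. *A path between the ends of a route that avoids all edges owned by the route has length at least $\Lambda+2\ell$.*

*Proof.* Vectors in $[q]^r$ have at most $rq^2$ different Euclidean norms. So some set $A\subseteq[q]^r$ of at least $q^{r-2}/r$ vectors has a common norm. For $x,y\in[q]^r$ and $u,u'\in A$, define a *base route* with vertices
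$$\big(j,\;x+\lceil j/2\rceil u,\;y+\lfloor j/2\rfloor u'\big),\qquad j=0,\dots,2\ell .$$
There are $N|A|^2\ge N^{2-2/r}/r^2$ base routes. Their union is the *base graph*, and we call $j$ the layer of a vertex. The base graph has at most $2\ell\,((\ell+1)q)^{2r}q^r$ edges.

Two consecutive edges of a base route reveal $u$ and $u'$, and so determine the route. Also, a base route is the only ascending path between its ends. This is because $\ell$ vectors with the same norm as $u$ sum to $\ell u$ only if they all equal $u$, and likewise for $u'$.

Replace each base edge by its own path of length $\ell$, called a *wire*. At a base vertex of layer $0$ or $2\ell$, identify the ends of its wires. At any other base vertex, place a complete bipartite graph between the upper ends of the incoming wires and the lower ends of the outgoing wires.

The resulting graph $J$ has $\Lambda=2\ell^2+2\ell-1$ and $O(\ell^{2r+2}q^{3r})=O(N^{3/2+2/r})$ vertices. Each base route becomes a route, which owns its $2\ell-1$ bipartite edges. Properties 1 and 2 follow.

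For property 3, a path between the ends of a route has length $\Lambda$ plus twice its number of downward steps. If it descends a wire, it has at least $\ell$ such steps. Otherwise its wires form an ascending path of the base graph, which must be the base route. It then crosses $2\ell-1$ bipartite graphs without using the direct edge, and takes a downward step in each. ∎

### 7.2 Selecting an Input by Faults

**Lemma 12.** *There is a forest, rooted at the sources, with $N$ designated leaves and the following properties. Each designated leaf ends its own path of length at least $\ell$ whose inner vertices have degree two. For each designated leaf $i$, some fault set leaves $i$ connected to its root, and closer to that root by at least $2\ell$ than every other designated leaf. The faults can be taken to be edges or to be vertices. The forest has*

1. *$O(\ell N^2/\sigma+\ell\sigma)$ vertices for $\sigma$ sources and one fault;*
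2. *$O(\ell N^{3/2})$ vertices for one source and two faults.*

*Proof.* An *$(M,\Delta)$-comb* has a spine $v_1,\dots,v_{M+1}$ and is rooted at $v_1$. For $i\le M$, a path of length $(M-i+1)(\Delta+1)$ hangs from $v_i$. The tip of this path has depth $M+(M-i+1)\Delta$. The comb has $O(M^2\Delta)$ vertices.

If the vertex $v_{i+1}$ or the edge $v_iv_{i+1}$ fails, only tips $1,\dots,i$ remain reachable. Tip $i$ is the closest of them by at least $\Delta$.

For part 1, take $\sigma$ copies of the $(\lceil N/\sigma\rceil,2\ell)$-comb and designate $N$ tips.

For part 2, let $M=\sqrt N$. Take an $(M,2\ell M)$-comb and attach an $(M,2\ell)$-comb at each tip. Designate the tips of the attached combs. One fault selects an attached comb, and the other selects one of its tips. A reachable tip in any other attached comb is deeper by at least $2\ell M-2\ell(M-1)=2\ell$. ∎

### 7.3 Combining the Two

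Take $m$ copies of $J$ that share their inputs and are otherwise disjoint. Identify the inputs with the designated leaves of the forest. Call this graph $G$.

**Lemma 13.** *A structure for $G$ with error less than $2\ell$ contains an owned edge of every route in every copy.*

*Proof.* Suppose it misses all owned edges of a route from an input $i$ to a vertex $t$. Apply the faults that select $i$. Let $s$ be the root of $i$, and let $h$ be the depth of $i$. The surviving distance from $s$ to $t$ is at most $h+\Lambda$.

Consider a surviving $s$–$t$ path in the structure. Up to its first input it runs in the forest and has length at least $h$. After its last input it runs in the copy containing $t$ and has length at least $\Lambda$. We find an extra $2\ell$ in each case.

- If the first input is not $i$, Lemma 12 gives it.
- If the first and last inputs differ, the part between them has length at least $2\ell$, because of the long paths at both inputs.
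- If both are $i$, Lemma 11(3) gives it. ∎

*Proof of Theorem 2.* Extra sources or faults only make the problem harder. So assume that either $f=1$ and $\sigma\le n^{1/3}$, or $f=2$ and $\sigma=1$. Put $K=\sqrt{n\sigma}$ in the first case and $K=n^{2/3}$ in the second. Then $n^{1/2}\le K\le n^{2/3}$ and $B(n,\sigma,f)=n\sqrt K$.

Choose the largest $\ell$ with $N\le K^{1-2/r}$. Then $N=\Theta(K^{1-2/r})$, and $\ell=N^{1/(2r^2)}\ge n^\delta$ for some $\delta=\delta(r)>0$. We have $\ell N^2=o(K^2)$, $\ell\sigma=o(n)$ and $\ell N^{3/2}\le N^{3/2+2/r}=o(K^{3/2})$. So the forest and one copy of $J$ each have $o(n)$ vertices.

We can therefore take $m=\Omega(n/N^{3/2+2/r})$ copies and pad with isolated vertices to exactly $n$. By Lemma 13, the number of edges needed is
$$\Omega\big(mN^{2-2/r}\big)=\Omega\big(nN^{1/2-4/r}\big)=\Omega\big(n^{1-5/r}\sqrt K\big).$$
It remains to choose $r>5/\varepsilon$. ∎

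## 8 From a Single Fault to Multiple Vertex Faults

We prove Theorem 3 by removing one fault $w$ at a time. We cut a replacement path into a constant number of pieces. Each piece either lies in a small precomputed set that excludes $w$, or is too far from $w$ to be affected by it.

**Definition 14 (Safe path).** Let $w\in F\subseteq V$, and put $\rho(x)=d_{G-(F\setminus\{w\})}(x,w)$. A path $Q$ of $G-F$ is *$(F,w)$-safe* if one of its ends $a$ has $\rho(a)>|Q|$.

### 8.1 Analysing Faults from a Given Set

**Lemma 15.** *Let $f,k\ge1$, and let $U\subseteq V$ have size $M\ge1$. There are sets $V_w\subseteq V\setminus\{w\}$, for $w\in U$, such that:*

1. *$\sum_{w\in U}|V_w|\le fn\,\big(kM^{1/k}\log_2(M+1)\big)^f$.*
2. *If $w\in F\subseteq U$ and $|F|\le f$, then every shortest path of $G-F$ can be cut, by deleting edges, into at most $\kappa=1+6\cdot2^f(f+1)k^2$ pieces. Each piece lies in $V_w$ or is $(F,w)$-safe.*

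*Proof.* **Construction.** For each $X\subseteq U$ with $|X|<f$, independently sample sets $U\setminus X=A_0\supseteq\dots\supseteq A_{k-1}$. Each set keeps every vertex of the previous one with probability $M^{-1/k}$. Put $A_k=\emptyset$.

The *bunch* of $x\notin X$ consists of all $z\in A_i$, over all $i<k$, with $d_{G-X}(x,z)<d_{G-X}(x,A_{i+1})$. As in [TZ05], its expected size is at most $kM^{1/k}$. Indeed, for $i<k-1$ these vertices precede the first member of $A_{i+1}$ when $A_i$ is sorted by distance from $x$, and $\mathbb E|A_{k-1}|\le M^{1/k}$.

For each $z\in U\setminus X$, fix a BFS tree $T_{X,z}$ of $G-X$ rooted at $z$, with the vertices of $U$ marked. Let $\mathrm{List}_X(x)$ be the set of light ancestors of $x$ in the trees $T_{X,z}$, over all $z$ in its bunch. Its expected size is at most $\Gamma=kM^{1/k}\log_2(M+1)$.

Define a family $\mathcal F(x)$ recursively. It contains $\emptyset$. If $X\in\mathcal F(x)$, $|X|\le f-2$ and $v\in\mathrm{List}_X(x)$, then it contains $X\cup\{v\}$. No member of $\mathcal F(x)$ contains $x$. Put
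$$V_w=\{x:\ w\in\mathrm{List}_X(x)\text{ for some }X\in\mathcal F(x)\}.$$

**Size.** The event $X\in\mathcal F(x)$ depends only on the samples for proper subsets of $X$. So it is independent of $\mathrm{List}_X(x)$. By induction on $j$, the expected number of pairs $(X,v)$ with $X\in\mathcal F(x)$, $|X|=j$ and $v\in\mathrm{List}_X(x)$ is at most $\Gamma^{j+1}$. Summing over $j<f$ and over $x$ shows that some choice of samples satisfies property 1. Property 2 will hold for every choice.

**Portals.** Fix $F$, $w$ and a shortest path $P$ of $G-F$. If $\rho$ is infinite on $P$, then $P$ is safe. Otherwise $\rho$ is finite on all of $P$.

Take $x\in P\setminus V_w$. Let $X$ be maximal among the members of $\mathcal F(x)$ contained in $F\setminus\{w\}$. Maximality and $x\notin V_w$ give $\mathrm{List}_X(x)\cap F=\emptyset$.

Use the samples for $X$, and put $\delta_i=d_{G-X}(w,A_i)$. Then $\delta_0=0$ and $\delta_k=\infty$. Let $i$ be the least index with $\delta_{i+1}>\delta_i+2\rho(x)$. Then
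$$\delta_i\le2(k-1)\rho(x).\tag{1}$$
Let $z$ be the vertex of $A_i$ nearest to $w$ in $G-X$, with ties broken by a fixed order. Since $d_{G-X}(x,w)\le\rho(x)$,
$$d_{G-X}(x,z)\le\rho(x)+\delta_i<\delta_{i+1}-\rho(x)\le d_{G-X}(x,A_{i+1}).$$
So $z$ is in the bunch of $x$.

Walk from $x$ towards $z$ in $T_{X,z}$. If the walk meets no vertex of $F$, put $v=\bot$ and call $z$ the *portal* of $x$. Otherwise let $v$ be the first vertex of $F$ that it meets. As $v\notin\mathrm{List}_X(x)$, the walk arrives from the heavy child of $v$. Call that child the portal.

In both cases $x$ is within distance $\rho(x)+\delta_i$ of its portal in $G-F$. The portal and $\delta_i$ depend only on the *type* $(X,i,v)$ of $x$. There are at most $2^{f-1}k(f+1)$ types.

**Covering one type.** Let $I(x)$ be the subpath formed by the vertices at distance less than $\rho(x)$ from $x$ along $P$. Let $x$ and $x'$ be the first and last vertices of one type on $P$. Their routes to the common portal form a bypass in $G-F$. Since $P$ is shortest,
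$$|P[x,x']|\le\rho(x)+\rho(x')+2\delta_i .$$
So the vertices of this type outside $I(x)\cup I(x')$ lie in a subpath of length at most $2\delta_i$.

Select $I(x)$ and $I(x')$. Then repeatedly select $I(y)$ for the first uncovered vertex $y$ of this type. If $\delta_i=0$, this happens at most once. Otherwise, by (1), successive choices are at least $\delta_i/(2(k-1))$ apart, so it happens at most $4(k-1)+1$ times. Thus at most $4k$ intervals cover the type.

**Cutting.** For every selected interval $I(x)$, delete the edges of $P$ that leave $I(x)$ and the edge that follows $x$. This creates at most $\kappa$ pieces.

A piece that meets no selected interval lies in $V_w$. Any other piece $Q$ lies inside some selected $I(x)$, on one side of $x$. If $a$ is its end closer to $x$, then $\rho(a)\ge\rho(x)-|P[x,a]|>|Q|$. So $Q$ is safe. ∎

The factor that multiplies $n$ in property 1 depends on $M$ but not on $n$. We use this to choose the sets one at a time.

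**Lemma 16.** *Fix $f\ge1$ and $p>1$. Every graph has sets $V_w\subseteq V\setminus\{w\}$, for $w\in V$, with $\sum_w|V_w|^p=O_{f,p}(n^p)$ and the following property. Every set $F$ with $1\le|F|\le f$ contains a vertex $w$ for which the conclusion of Lemma 15(2) holds, with $\kappa=O_{f,p}(1)$.*

*Proof.* Put $k=\lceil2fp/(p-1)\rceil$ and start with $U=V$. Apply Lemma 15 and pick the vertex $w\in U$ with the smallest set $V_w$. Record this set, remove $w$ from $U$, and repeat. The graph does not change.

The set recorded when $|U|=M$ has size at most $fk^f\,nM^{f/k-1}\log_2^f(M+1)$. Since $p(1-f/k)\ge(p+1)/2>1$, the $p$-th powers of these sizes sum to $O_{f,p}(n^p)$.

Given $F$, let $w$ be its first vertex to be removed. At that moment $F\subseteq U$, so Lemma 15(2) applies to the recorded set. ∎

### 8.2 Building the Spanner

*Proof of Theorem 3.* We use induction on $f$, and the hypothesis of the theorem is the case $f=0$. Suppose every graph has an $(f-1)$-tolerant spanner with error $\alpha'$ and $O(n^p)$ edges. Take the sets of Lemma 16. Let $H$ be the union of:

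- such a spanner $H'$ of $G$;
- such a spanner $H_w$ of each induced subgraph $G[V_w]$;
- the subgraph $H^\times$ of Fact 5(1) for $f$ faults and stretch $\mu=2\lceil1/(p-1)\rceil-1$.

By Lemma 16, $H$ has $O_{f,p}(n^p)$ edges.

Let $P$ be a shortest path of $G-F$, and put $b=\alpha'(|P|)$. If $F=\emptyset$, then $H'$ suffices. Otherwise take $w$ and the pieces from Lemma 16, and put $F'=F\setminus\{w\}$. We claim that the ends of each piece $Q$ are within distance $|Q|+\mu b$ in $H-F$.

1. *$Q$ lies in $V_w$.* At most $f-1$ faults lie in $V_w$. So $H_w-F$ joins the ends by a path of length at most $|Q|+b$.
2. *$Q$ is safe and $|Q|\le b$.* Then $H^\times-F$ gives a path of length at most $\mu b$.
3. *$Q$ is safe and $|Q|>b$.* Let $a$ be an end with $\rho(a)>|Q|$. Let $y$ be the vertex of $Q$ at distance $|Q|-b$ from $a$. Then $H'-F'$ has an $a$–$y$ path of length at most $|Q|$. This path is too short to reach $w$, so it avoids $F$. The remaining $b$ edges of $Q$ cost at most $\mu b$ in $H^\times-F$.

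Each edge between two pieces costs at most $\mu$ in $H^\times-F$. The total error is therefore at most $\kappa\mu(b+1)$. This completes the induction. ∎

*Proof of Corollary 4.* The lower bound in part 1 is Theorem 2. For $f=1$ and $\sigma\le n^{1/3}$, the upper bound is Theorem 1 with $k=\min\{\lfloor\beta/6\rfloor-1,\lceil\log_2n\rceil\}$. In the other cases, use Fact 5(3) for edge faults, and Theorem 3 with Fact 5(2) for vertex faults. Part 2 is Theorem 3 applied to Fact 5(4). ∎
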